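# Counting the Bits Through Half-Duplex Relay Cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a line of noise-free half-duplex relays with $q$ transmission symbols and one idle symbol. Lutz, Hausl and Kötter determined its capacity for a single source. They also showed that the capacity tends to $\log\frac{1+\sqrt{4q+1}}{2}$ as the line grows. We prove both results by counting the words that each node hears. The same binomial coefficients give the size of a timing code and, up to a polynomial factor, bound the number of messages that any code can deliver. The proof needs no cut-set bound, no Fano inequality and no search for an optimal input distribution. The limit for long cascades follows from the binomial theorem and a telescoping product.

**Index Terms.** Half-duplex constraint, relay networks, timing, capacity, method of types, golden ratio.

## I. Introduction

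In a relay cascade, a message travels from a source to a sink along a line of relays, none of which can listen while it transmits. Lutz, Hausl and Kötter [1] found the capacity of the noise-free cascade. It is attained by letting the data decide when each relay transmits. Their code is combinatorial, whereas their converse is an optimization of entropies. We show that the converse can be obtained from the same count as the code.

The idea is visible in Table I, where the transmission symbols are $0$ and $1$ and N means silence. The relay listens in slots 1, 3, 4 and 6, and so it hears the word 1N0N. This word does not record the slots in which its letters arrived. They can nevertheless be recovered, because the relay decides whether to listen on the basis of what it has already heard. The word 1N0N therefore determines everything that the relay and all later nodes do. Only $\binom42 2^2=24$ words of length four contain exactly two transmission symbols, so at most 24 messages that lead to such a word can be decoded correctly.

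**Table I.** A relay hears only in the slots in which it is silent.

| slot | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| source sends | 1 | 0 | N | 0 | N | N |
| relay sends | N | 1 | N | N | 0 | N |
| relay hears | 1 | | N | 0 | | N |

Section II reviews earlier proofs, and Section III fixes the model. Section IV describes a timing code that carries $M_n$ messages per block of length $n$, where $M_n$ is an explicit max-min of binomial terms. Section V shows that no code of length $n$ delivers more than $(n+1)^mM_n$ messages through $m-1$ relays. The capacity is therefore

$$C_{m-1}(q)=\sup_n\frac1n\log M_n ,$$

and Theorems 1 and 2 of [1] follow by estimating $M_n$. The achievable region for several sources, which is also studied in [1], is not considered here.

## II. Related Literature

The single-relay case with $q=1$ appears in the work of Vanroose and van der Meulen [2]. Kramer [3] pointed out that a half-duplex relay can convey information through its schedule. Cascades of arbitrary length were treated in [4] for $q=2$ and in [1] for all $q$; see also the dissertation [5]. The code in Section IV is the one from [1] and [4], described with one codebook per link in place of one per listening pattern. As noted in [1], achievability also follows from the decode-forward theorem of Xie and Kumar [6].

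The converse in [1] and [4] starts from the cut-set bound and reduces the family of all cuts to $m$ of them. It then argues that one family of input distributions is optimal for all links at once. Lutz, Kramer and Hausl [7] derive the entropy bounds directly from Fano's inequality, the chain rule and a time-sharing variable. The optimization over distributions is still needed to obtain the explicit formula. Our Lemma 2 replaces all of these steps. Like [7], it relies on the fact that a relay's outputs are functions of its past inputs. Sorting messages by symbol counts is the basic device of the method of types [8].

For the infinite cascade, Kschischang and Lutz [9] gave a simple achievability proof based on sequences without two adjacent transmission symbols. The lower bound in our Appendix counts the same sequences. For the upper bound, [9] refers to [1], which analyzes the limiting behavior of optimal duty cycles. We replace that analysis by a telescoping product. Similar binomial counts lead to the golden ratio for write-unidirectional memories [10].

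## III. Network Model and Information Flow

### A. Network Model

We use the model of [1]. Let $m\ge2$ and $q\ge1$. Node $0$ is the source, nodes $1,\dots,m-1$ are relays, and node $m$ is the sink. In each slot, node $i$ sends a letter $X_i\in\mathcal Q\cup\{\mathrm N\}$, where $\mathcal Q=\{0,\dots,q-1\}$. The sink always has $X_m=\mathrm N$. For $1\le i\le m$, node $i$ receives

$$Y_i=\begin{cases}X_{i-1},&X_i=\mathrm N,\\ X_i,&X_i\in\mathcal Q.\end{cases}\tag{1}$$

A node *listens* when it sends N and *transmits* otherwise. The word it *hears* consists of the letters it receives while listening, in order. The *weight* of a word is the number of its letters that lie in $\mathcal Q$.

### B. Information Flow

A code of length $n$ with $M$ messages has rate $\frac1n\log M$, with logarithms to base 2. The source sends a word $\mathbf x_0$ of length $n$ that depends on the message. The letter $x_{i,t}$ sent by relay $i$ in slot $t$ is an arbitrary function of $y_{i,1},\dots,y_{i,t-1}$. The sink estimates the message from its received word $\mathbf y_m$.

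Messages are equally likely. The capacity $C_{m-1}(q)$ is the supremum of the rates at which the error probability can be made to vanish as the length grows.

## IV. A Timing Code

### A. Codebook Sizes

A *profile* for length $n$ is a vector $\mathbf k=(k_0,\dots,k_m)$ of nonnegative integers with $k_m=0$ and $k_i+k_{i+1}\le n$ for $0\le i<m$. Let $\mathcal S_i(\mathbf k)$ be the set of words of length $n-k_{i+1}$ and weight $k_i$. Then

$$|\mathcal S_i(\mathbf k)|=\binom{n-k_{i+1}}{k_i}q^{k_i},\qquad\text{and we put}\qquad M_n=\max_{\mathbf k}\ \min_{0\le i<m}|\mathcal S_i(\mathbf k)|.\tag{2}$$

### B. Encoding and Decoding

**Lemma 1.** For all $n,B\ge1$, there is an error-free code of length $(B+m-1)n$ with $M_n^B$ messages.

*Proof.* Fix a profile $\mathbf k$ attaining $M_n$ and injections $\phi_i:\{1,\dots,M_n\}\to\mathcal S_i(\mathbf k)$. Write the message as $(w_1,\dots,w_B)$, and put $w_j=1$ for all other integers $j$.

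For each block $b=1,\dots,B+m-1$, define words of length $n$ from the sink backwards. The word $\mathbf x_m(b)$ is all N. The word $\mathbf x_i(b)$ carries $\phi_i(w_{b-i})$ in the slots where $\mathbf x_{i+1}(b)$ is N, and it is N elsewhere. By downward induction on $i$, each $\mathbf x_i(b)$ has weight $k_i$, so the words fit exactly. By the same induction, $\mathbf x_i(b)$ depends only on the $w_j$ with $j\le b-i$.

We claim that node $i$ knows these $w_j$ at the start of block $b$. This is clear for the source, and for every node when $b=1$. If it holds for block $b$, then every node $i$ can send $\mathbf x_i(b)$. Node $i+1$ then hears $\phi_i(w_{b-i})$ and learns $w_{b-i}$, which proves the claim for $b+1$. After the last block, the sink knows $w_1,\dots,w_B$. ∎

## V. Capacity Results

The next lemma shows that the sets $\mathcal S_i(\mathbf k)$ constrain every code.

**Lemma 2.** A code of length $n$ decodes at most $(n+1)^mM_n$ messages correctly.

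*Proof.* Run the code on a message. For $0\le i<m$, let $\mathbf u_i$ be the word heard by node $i+1$, and let $k_i$ be its weight. Put $k_m=0$.

A node transmits at least as often as it is heard to transmit. Hence node $i+1$ transmits in at least $k_{i+1}$ slots, and $\mathbf u_i$ has length at most $n-k_{i+1}$. It follows that $\mathbf k$ is a profile, which we call the profile of the message. Appending N's to $\mathbf u_i$ gives a word $\mathbf v_i\in\mathcal S_i(\mathbf k)$.

Each $\mathbf v_i$ alone determines the sink's estimate. To see this, replay node $i+1$ slot by slot. Its earlier received letters determine $x_{i+1,t}$. If this letter is N, then $y_{i+1,t}$ is the next unread letter of $\mathbf v_i$. Otherwise $y_{i+1,t}=x_{i+1,t}$. This recovers $\mathbf x_{i+1}$ and $\mathbf y_{i+1}$. By (1), each $\mathbf x_j$ in turn determines $\mathbf x_{j+1}$ and $\mathbf y_{j+1}$ slot by slot, and so we obtain $\mathbf y_m$.

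Distinct correctly decoded messages therefore have distinct words $\mathbf v_i$, for every $i$. Thus at most $\min_i|\mathcal S_i(\mathbf k)|\le M_n$ of them have profile $\mathbf k$. There are at most $(n+1)^m$ profiles. ∎

Write $\bar p=1-p$, let $h$ be the binary entropy function, and put

$$f(a,s)=a\log q+s\,h(a/s),\qquad 0\le a\le s\le1,$$

with $f(0,0)=0$. This function is continuous. For $s>0$, the ratio $f(a,s)/s$ is the entropy of a letter that is uniform on $\mathcal Q$ with probability $a/s$ and equals N otherwise.

**Theorem 1** ([1, Th. 1]). The capacity of the cascade with $m-1$ relays is

$$C_{m-1}(q)=\max_{p_1,\dots,p_{m-1}}\min\Big\{p_1\log(q+1),\ \min_{1\le i\le m-1}f(\bar p_i,p_{i+1})\Big\},\tag{3}$$

where $p_m=1$, and $0<p_i<1$ and $p_i+p_{i+1}\ge1$ for $1\le i\le m-1$. Equivalently,

$$C_{m-1}(q)=\max_{p_{X_0\dots X_m}}\ \min_{1\le i\le m}H(Y_i|X_i).\tag{4}$$

The maximum in (4) is over the distributions whose pair marginals are given by Table II, with $p_1,\dots,p_m$ as above and $\bar p_0=qp_1/(q+1)$.

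**Table II.** The distribution of $(X_i,X_{i+1})$ for $0\le i<m$, where $c,c'\in\mathcal Q$.

| | $X_{i+1}=c'$ | $X_{i+1}=\mathrm N$ |
|---|---|---|
| $X_i=c$ | $0$ | $\bar p_i/q$ |
| $X_i=\mathrm N$ | $\bar p_{i+1}/q$ | $p_{i+1}-\bar p_i$ |

*Proof.* Let $\Gamma=\sup_n\frac1n\log M_n$. By Lemma 1 with $B\to\infty$, every rate below $\Gamma$ is achievable. By Lemma 2, a code of length $n$ and rate $R$ succeeds with probability at most

$$(n+1)^m\,2^{-n(R-\Gamma)},\tag{5}$$

which tends to zero for $R>\Gamma$. Hence

$$C_{m-1}(q)=\sup_n\frac1n\log M_n.\tag{6}$$

It remains to evaluate (6). The standard estimate $\frac1{\ell+1}2^{\ell h(k/\ell)}\le\binom\ell k\le2^{\ell h(k/\ell)}$ [11, Sec. 11.1] gives

$$0\le f\Big(\frac{k_i}n,\,1-\frac{k_{i+1}}n\Big)-\frac1n\log|\mathcal S_i(\mathbf k)|\le\frac{\log(n+1)}n.\tag{7}$$

Let $\mathcal P$ be the compact set of all $(p_0,\dots,p_m)\in[0,1]^{m+1}$ with $p_m=1$ and $p_i+p_{i+1}\ge1$ for $0\le i<m$. Every profile gives a point of $\mathcal P$ through $\bar p_i=k_i/n$. Conversely, every point of $\mathcal P$ is a limit of such points, as the profiles $k_i=\lfloor n\bar p_i\rfloor$ show. By (6), (7) and the continuity of $f$,

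$$C_{m-1}(q)=\max_{\mathbf p\in\mathcal P}\ \min_{0\le i<m}f(\bar p_i,p_{i+1}).\tag{8}$$

This maximum is positive, since the profile $(1,\dots,1,0)$ gives $M_3\ge2$. As $f(0,s)=0$, a maximizer has $\bar p_i>0$ for all $i<m$. It therefore satisfies $0<\bar p_{i-1}\le p_i<1$ for $1\le i\le m-1$.

The variable $p_0$ occurs only in the term $f(\bar p_0,p_1)$. Entropy on $q+1$ letters is largest for the uniform distribution. So this term has maximum $p_1\log(q+1)$, attained at $\bar p_0=qp_1/(q+1)$. This proves (3).

Finally, consecutive instances of Table II have the same marginal on their common variable, so a Markov chain realizes all of them. By (1),

$$H(Y_{i+1}|X_{i+1})=p_{i+1}H(X_i|X_{i+1}=\mathrm N)=f(\bar p_i,p_{i+1}).$$

Thus (4) is a restatement of (3). ∎

*Remarks:*

1. The value of (4) does not change if all distributions with $X_m=\mathrm N$ are admitted. Given one, put $\bar p_i=\Pr(X_i\in\mathcal Q,\,X_{i+1}=\mathrm N)$ for $i<m$, $\bar p_m=0$, and $s_i=\Pr(X_i=\mathrm N)$. Then $\bar p_i\le s_{i+1}\le p_{i+1}$, so $\mathbf p\in\mathcal P$. Moreover,
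$$H(Y_{i+1}|X_{i+1})\le f(\bar p_i,s_{i+1})\le f(\bar p_i,p_{i+1}).$$
The first inequality holds because the uniform distribution on $\mathcal Q$ maximizes entropy. The second holds because $\partial f/\partial s=\log\frac{s}{s-a}\ge0$. Now apply (8).

2. Lemma 1 shows that the zero-error capacity has the same value, as stated in [4] for $q=2$. Bound (5) is an exponential strong converse. Fong and Tan [12] proved a strong converse for all discrete memoryless networks with a tight cut-set bound.

3. Randomized encoders do not help, because (5) holds for each value of any randomness that is independent of the message.

The same count determines the capacity of the infinite cascade.

**Theorem 2** (cf. [1, Th. 2]). Let $\lambda=\frac{1+\sqrt{4q+1}}2$. For every $m\ge2$,

$$\log\lambda\le C_{m-1}(q)\le\Big(1+\frac1m\Big)\log\lambda.\tag{9}$$

In particular, $C_\infty(q)=\lim_{m\to\infty}C_{m-1}(q)=\log\lambda$.

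The proof, given in the Appendix, uses only (2) and (6). For $q=1$ the number $\lambda$ is the golden ratio, and for $q=2$ the limit is one bit per use.

## VI. Conclusion

The capacity of a noise-free half-duplex cascade rests on two facts. The word a node hears determines everything downstream, and each transmission that is heard costs its sender one listening slot. Together they bound an arbitrary code by the codebook sizes of the timing code. The capacity formula and its limit for long cascades then reduce to estimates of binomial coefficients.

## Appendix

*Proof of Theorem 2.* Note that $\lambda>1$ and $\lambda^2=\lambda+q$.

For the upper bound, the binomial theorem gives $\binom\ell k(q/\lambda)^k\le(1+q/\lambda)^\ell=\lambda^\ell$. Hence $|\mathcal S_i(\mathbf k)|\le\lambda^{n+k_i-k_{i+1}}$. For a profile attaining $M_n$, the product over all links telescopes:

$$M_n^m\le\prod_{i=0}^{m-1}\lambda^{n+k_i-k_{i+1}}=\lambda^{mn+k_0}\le\lambda^{(m+1)n}.$$

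By (6), this is the upper bound in (9).

For the lower bound, the profile $(k,\dots,k,0)$ gives $M_n\ge\binom{n-k}kq^k$ for $0\le k\le n/2$. Let $a_n$ be the sum of these terms over $k$. Then $a_0=a_1=1$, and Pascal's rule gives $a_n=a_{n-1}+qa_{n-2}$. By induction, $a_n\ge\lambda^{n-1}$. Thus $M_n\ge\lambda^{n-1}/(n+1)$, and (6) gives $C_{m-1}(q)\ge\log\lambda$. ∎
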